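\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\M}{\mathbb M}
\newcommand{\Dc}{\mathcal D}\newcommand{\Lc}{\mathcal L}\newcommand{\Vc}{\mathcal V}\newcommand{\Tc}{\mathcal T}\newcommand{\Rc}{\mathcal R}
\newcommand{\EE}{\mathsf E}\newcommand{\FF}{\mathsf F}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\f}{\varphi}\newcommand{\e}{\varepsilon}
\newcommand{\divg}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\stepp}{\noindent$\bullet$\quad}

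\begin{document}

\title[Local energy decay in layered media]{Low frequency asymptotics and local energy decay for elastic and acoustic waves in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of low frequency waves in a long range perturbation of a layered space or half-space. The setting includes anisotropic elasticity with a free surface, bounded measurable layers, inclusions and cavities. We show that the spectrum is absolutely continuous near 0 and we compute the leading term of the spectral density. The local energy of the low frequency part of a solution is then $ct^{-2d}+o(t^{-2d})$. It is carried by a rigid translation in even dimension and by a static deformation in odd dimension. For Lamb's problem in dimension three the exact rate is $t^{-6}$, whatever the layers above an isotropic basement. Under a virial condition, satisfied by gently curved free surfaces and interfaces, the same asymptotics hold for the full solution, with no loss of derivatives.
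\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq2$ and $m\geq1$. We study the $\C^m$-valued solutions of
\begin{equation}\label{wave}
\begin{cases}
w\,\partial_t^2u-\divg(G\nabla u)=0&\text{on }\R_+\times\Omega,\\
(G\nabla u)n=0&\text{on }\R_+\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(f_0,f_1)&\text{on }\Omega,
\end{cases}
\end{equation}
in a medium which is horizontally layered at infinity. Here $n$ is the normal vector. We write $x=(x',y)\in\R^{d-1}\times\R$. The reference domain is $\Gamma=\R^{d-1}\times I$, where $I=\R$ or $I=]0,+\infty[$. The open set $\Omega\subset\Gamma$ is obtained by removing some cavities, possibly none. With
\[
B_R=\{x\in\Gamma:|x|<R\},\qquad\Omega_R=\Omega\cap B_R,
\]
we assume that $\Gamma\setminus\Omega\subset B_{1/2}$ and that $\Omega_1$ is a connected Lipschitz domain.

The density $w$ is measurable, bounded, and bounded below by a positive constant. The stiffness $G$ is bounded and measurable, and $G(x)$ is a non-negative Hermitian operator on the space $\M$ of complex $m\times d$ matrices. We set $q(u,v)=\int_\Omega\ip{G\nabla u}{\nabla v}$, $q(u)=q(u,u)$, and we assume that for some $c>0$
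\begin{equation}\label{korn}
\forall u\in H^1(\Omega),\quad q(u)\geq c\nr{\nabla u}_{L^2(\Omega)}^2.
\end{equation}
The form $q$ on $H^1(\Omega)$ defines a selfadjoint operator $P=-w^{-1}\divg G\nabla$ on $L^2(\Omega,w\,dx)$.

The layers are described by bounded measurable functions $G_1(y)$ and $w_1(y)$ on $I$, equal to constants $G_\pm$ and $w_\pm$ for $\pm y\geq1$. We assume that for some $\rho_0\in]0,1]$ and all $j,k\in\N$
\begin{equation}\label{long}
\big|(x'\cdot\nabla_{x'})^j(y\partial_y)^k(G-G_1,w-w_1)\big|\leq C_{j,k}\jb x^{-\rho_0}
\quad\text{on }
\begin{cases}\{|x|>1\}&\text{if }k=0,\\ \{|y|>1\}&\text{if }k\geq1.\end{cases}
\end{equation}
The derivatives are taken in the sense of distributions, and $\jb x^2=1+|x|^2$. The unit of length is arbitrary. Thus the cavities may have any size, and no regularity or smallness is required in a bounded region or across the layers.

For $m=1$ this is the acoustic equation in a stratified fluid. For $m=d$ and $\ip{G\Xi}\Xi\simeq|\Xi+\Xi^T|^2$ it is the system of anisotropic elasticity with a traction-free boundary. In that case \eqref{korn} is Korn's inequality. (On $\Gamma$ it follows by dilation from the second Korn inequality on $B_1$. To pass to $\Omega$, one extends $u$ minus a suitable rigid motion to the cavities.) The response of an elastic half-space to a localized impulse is known as Lamb's problem \cite{Lamb}. For a homogeneous isotropic solid it can be computed explicitly, see for instance \cite{Pekeris}.

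\medskip

Our question is how fast the energy leaves a bounded region, and what remains there. As in every problem of this type, one has to understand the spectral measure of $P$ near 0.

When the medium is Euclidean at infinity, the answer is known for scalar equations with smooth long range coefficients. Almost optimal rates were proved in \cite{Bouclet,BH}. Bouclet and Burq \cite{BB} then obtained the decay $t^{1-d}$ for $u$, which is optimal in even dimension. Royer \cite{Royer} identified the leading terms of the resolvent and of the Schr\"odinger group by comparison with the free operator, and the (damped) wave equation is treated in \cite{FR}. For smooth asymptotically conic manifolds we refer to \cite{GHS}. None of these results applies here. The perturbation does not decay along the layers, the coefficients jump across unbounded interfaces, and guided waves (Rayleigh, Love, Stoneley) can exist at arbitrarily low frequency.

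For layered media, the limiting absorption principle at positive frequencies and scattering theory are classical. See \cite{Wilcox,Weder,DP} for fluids, \cite{DG,Shimizu} for isotropic solids, and \cite{KK,KKS} for the continuation of the resolvent and the Lax--Phillips theory in a locally perturbed isotropic half-space. Low frequency bounds for the resolvent of $-a(x)^2\Delta$ were proved, in view of the limiting amplitude principle, for two unbounded media in \cite{Eidus,Zhang} and for three-layer fluids in \cite{KT,Kadowaki}. The last two papers use the Mourre method. A decay rate requires in addition sharp control of the derivatives with respect to the frequency. To our knowledge, neither the optimal rate nor the large time profile was known for a perturbed layered medium or a perturbed elastic half-space.

\medskip

In this paper we obtain both. The profile involves the static solutions with constant strain at infinity. For $u:\Gamma\to\C^m$ we consider the matrix
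\[
\Dc_1u=\big(\partial_1u,\dots,\partial_{d-1}u,(G_1\nabla u)e_d\big)\in\M,
\]
whose columns are the quantities which do not jump across the layers. Let $\M_I=\M$ if $I=\R$, and $\M_I=\{W\in\M:We_d=0\}$ otherwise. We say that $\Phi\in H^1_{\rm loc}(\overline\Omega)$ is a static solution if $q(\Phi,v)=0$ for all $v\in H^1(\Omega)$ with bounded support. We will see (Proposition \ref{prop:static}) that for $W\in\M_I$ there is a static solution $\Phi_W$, unique up to a constant, such that
\begin{equation}\label{Phi}
\jb x^{-a}(\Dc_1\Phi_W-W)\in L^2(\Omega)\quad\text{for some }a<\tfrac d2.
\end{equation}
We identify $L^2(\Omega_R)$ with a subspace of $L^2(\Omega)$. Our main result describes the spectral density of $\sqrt P$.

\begin{theorem}\label{th:density}
There exist $\lambda_0>0$, a positive definite $m\times m$ matrix $\EE$ and a linear map $\FF:\C^m\to\M_I$ with the following properties. The spectrum of $\sqrt P$ in $[0,\lambda_0]$ is purely absolutely continuous. For $R\geq1$ there is a smooth function $e:]0,\lambda_0]\to\Lc(L^2(\Omega_R),H^1(\Omega_R))$ such that
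\[
\f(\sqrt P)f=\int_0^{\lambda_0}\f(\lambda)e(\lambda)f\,d\lambda\quad\text{on }\Omega_R
\]
for $f\in L^2(\Omega_R)$ and any bounded Borel function $\f$ supported in $[0,\lambda_0]$. Given $\sigma\in[0,\rho_0[$ and $k\in\N$, there exists $C>0$ such that, with $p=\int_\Omega wf$,
\begin{align}
\big\|\partial_\lambda^k\big(e(\lambda)f-\lambda^{d-1}\EE p\big)\big\|_{L^2(\Omega_R)}&\leq C\lambda^{d-1+\sigma-k}\nr f_{L^2},\label{dens1}\\
\big\|\partial_\lambda^k\big(\nabla e(\lambda)f-\lambda^{d}\nabla\Phi_{\FF p}\big)\big\|_{L^2(\Omega_R)}&\leq C\lambda^{d+\sigma-k}\nr f_{L^2}.\label{dens2}
\end{align}
Moreover $\EE$ and $\FF$ only depend on $I$, $G_\pm$ and $w_\pm$ (see Lemma \ref{lem:model}).
\end{theorem}

For the time dependent problem, the relevant quantity is the total momentum.

\begin{theorem}\label{th:decay}
Let $\phi\in C_0^\infty(]-\lambda_0,\lambda_0[)$ be equal to 1 near 0. Let $R\geq1$ and $\sigma\in[0,\rho_0[$. Let $(f_0,f_1)\in H^1(\Omega)\times L^2(\Omega)$ have norm at most 1 and vanish outside $\Omega_R$. Let $u$ be the solution of \eqref{wave}, $u_\phi=\phi(\sqrt P)u$ and $p=\int_\Omega wf_1$. Then for $t\geq1$ we have in $L^2(\Omega_R)$, uniformly in $(f_0,f_1)$,
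\begin{align*}
u_\phi(t)&=-(d-2)!\cos\big(\tfrac{d\pi}2\big)\,t^{1-d}\,\EE p+O(t^{1-d-\sigma}),\\
\partial_tu_\phi(t)&=(d-1)!\cos\big(\tfrac{d\pi}2\big)\,t^{-d}\,\EE p+O(t^{-d-\sigma}),\\
\nabla u_\phi(t)&=(d-1)!\sin\big(\tfrac{d\pi}2\big)\,t^{-d}\,\nabla\Phi_{\FF p}+O(t^{-d-\sigma}).
\end{align*}
\end{theorem}

If $I=\R$ and $(G_+,w_+)=(G_-,w_-)$, then $\FF=0$ by parity, in agreement with the Huygens principle. An elastic free surface changes this.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{th:decay}, there exists $c_R(p)\geq0$ such that
\[
\int_{\Omega_R}\big(w|\partial_tu_\phi|^2+\ip{G\nabla u_\phi}{\nabla u_\phi}\big)\,dx=c_R(p)\,t^{-2d}+O(t^{-2d-\sigma}).
\]
\begin{enumerate}[\rm(i)]
\item If $d$ is even and $p\neq0$, then $c_R(p)>0$.
\item Let $d=m=3$ and $I=]0,+\infty[$. Assume that $G_+$ is the isotropic elasticity tensor with shear modulus $\mu$ and Poisson ratio $\nu$. Then
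\begin{equation}\label{lamb}
\ip{(\FF p)e_j}{e_k}=-\frac{w_+(8\nu^2-12\nu+5)}{32\pi\mu^2}\,p_3\,\delta_{jk},\qquad j,k\in\{1,2\},
\end{equation}
and if $p_3\neq0$ we have $c_R(p)>0$ for $R$ large enough.
\end{enumerate}
\end{corollary}

A frequency cut-off is unavoidable in this generality, since with rough coefficients $P$ may have compactly supported eigenfunctions \cite{Filonov}. It can be enlarged or removed for perturbations of a homogeneous half-space, or of two homogeneous half-spaces in contact. We set $(G_0,w_0)=(G_\pm,w_\pm)$ for $\pm y>0$.

\begin{theorem}\label{th:full}
Assume in addition that $(G_1,w_1)=(G_0,w_0)$ and that for all $k\in\N$
\begin{equation}\label{long2}
\big|(x\cdot\nabla)^k(G-G_0,w-w_0)\big|\leq C_k\jb x^{-\rho_0}\quad\text{on }\{|x|>1\}.
\end{equation}
\begin{enumerate}[\rm(i)]
\item Theorem \ref{th:decay} and Corollary \ref{cor} hold for any $\phi\in C_0^\infty(\R)$ equal to 1 near 0 whose support contains no eigenvalue of $\sqrt P$.
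\item Assume that $\Omega=\Gamma$, that \eqref{long2} holds on all of $\Gamma$, and that for some $a_1,a_2\geq0$ with $a_1+a_2<2$ and all $v\in H^1(\Gamma)$
\begin{equation}\label{virial}
\int_\Gamma\ip{(x\cdot\nabla G)\nabla v}{\nabla v}\leq a_1q(v),\qquad-x\cdot\nabla w\leq a_2w.
\end{equation}
Then Theorem \ref{th:decay} and Corollary \ref{cor} hold with $u$ in place of $u_\phi$.
\end{enumerate}
\end{theorem}

For example, consider a homogeneous anisotropic solid occupying $\{y>\e h(x')\}$, or two such solids of any contrast glued along $\{y=\e h(x')\}$, where $|\partial^\alpha h|\lesssim\jb{x'}^{1-\rho_0-|\alpha|}$. Let $\chi\in C_0^\infty(]-2,2[,[0,1])$ be equal to 1 on $[-1,1]$; this function is fixed throughout the paper. For small $\e$, the change of variables $(x',y)\mapsto(x',y+\e h(x')\chi(y/\jb{x'}))$ flattens the surface and gives $x\cdot\nabla(G,w)=O(\e)$. So (ii) applies.

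\medskip

The proof combines the commutators method \cite{Mourre}, used at each scale, with a comparison between $P$ and a model operator. From \cite{BB} we take the idea of cutting off the generator of dilations at the scale of the wavelength. Here it has to be cut off in a whole slab. From \cite{Royer} we take the idea of comparing the operators $-\divg G\nabla-\zeta w$ in the unweighted space $L^2$, the decay of the coefficients being converted into a power of the frequency. With discontinuous coefficients the higher Sobolev spaces used there are not available, and for systems we have no Nash estimate. We replace them by Morrey norms and large scale regularity, in the spirit of \cite{AL}, starting from the Lipschitz estimate for laminates \cite{CKV}.

\subsection*{Organization of the paper}
In Section \ref{sec:strategy} we reduce Theorem \ref{th:density} to two propositions. Section \ref{sec:prelim} deals with exactly layered media. The two propositions are proved in Sections \ref{sec:elliptic} and \ref{sec:mourre}, and the results on the evolution problem in Section \ref{sec:decay}.

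\section{Strategy for the asymptotics of the spectral density}\label{sec:strategy}

We treat separately the smoothness and the size of the spectral measure at frequencies of order $r$. A dyadic number is an element of $2^{\mathbb Z}$.

\subsection{Smoothness given by the commutators method}
The first proposition, proved in Section \ref{sec:mourre}, contains no gain in $r$. What matters is that $N$ is arbitrary.

\begin{proposition}\label{prop:propag}
There exists a dyadic $r_0\leq1$ such that, given $\f\in C_0^\infty(]\frac12,2[)$, $R\geq1$ and $N\in\N$, we have for all dyadic $r\leq r_0$ and $t\in\R$
\[
\big\|\f(\sqrt P/r)e^{-it\sqrt P}\big\|_{\Lc(L^2(\Omega_R),H^1(\Omega_R))}\lesssim\jb{rt}^{-N}.
\]
\end{proposition}

\subsection{Averages of the spectral measure}
The second proposition is a weak form of \eqref{dens1}--\eqref{dens2}. Its proof, in Section \ref{sec:elliptic}, is purely elliptic.

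\begin{proposition}\label{prop:average}
There exist $\EE$ and $\FF$ as in Theorem \ref{th:density} such that the following holds. Let $\f\in C_0^\infty(]0,+\infty[)$, $R\geq1$ and $\sigma\in[0,\rho_0[$. For $r\in]0,1]$, $f\in L^2(\Omega_R)$ and $p=\int wf$ we have
\begin{align*}
\Big\|\f(\sqrt P/r)f-\Big(\int\f(\lambda/r)\lambda^{d-1}d\lambda\Big)\EE p\Big\|_{L^2(\Omega_R)}&\lesssim r^{d+\sigma}\nr f_{L^2},\\
\Big\|\nabla\f(\sqrt P/r)f-\Big(\int\f(\lambda/r)\lambda^{d}d\lambda\Big)\nabla\Phi_{\FF p}\Big\|_{L^2(\Omega_R)}&\lesssim r^{d+1+\sigma}\nr f_{L^2}.
\end{align*}
\end{proposition}

\subsection{Proof of Theorem \ref{th:density}}
Let $\lambda_0=r_0$, and let $\psi\in C_0^\infty(]\frac12,2[)$ be equal to 1 on $[\frac23,\frac32]$. The intervals $]\frac{2r}3,\frac{3r}2[$ with $r\leq r_0$ dyadic cover $]0,\lambda_0]$. By Proposition \ref{prop:propag} and Fourier inversion, the spectral measure of $\sqrt P$, localized to $\Omega_R$, has a smooth density $e$ on $]0,\lambda_0]$. Functions with bounded support are dense and 0 is not an eigenvalue by \eqref{korn}. So the spectrum in $[0,\lambda_0]$ is absolutely continuous.

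We define $F_r\in C_0^\infty(\R,\Lc(L^2(\Omega_R)))$ by
\[
F_r(\tau)f=r\psi(\tau)\big(e(r\tau)f-(r\tau)^{d-1}\EE p\big).
\]
By Proposition \ref{prop:propag}, $\nr{\hat F_r(s)}\leq C_N\jb s^{-N}$ for every $N$, uniformly in $r$. Let $\sigma'\in]\sigma,\rho_0[$. By Proposition \ref{prop:average}, the continuous linear maps $\f\mapsto r^{-d-\sigma'}\int\f F_r$ are pointwise bounded on the Fr\'echet space $C^\infty(\R)$. They are equicontinuous by the Banach--Steinhaus theorem, so $\nr{\hat F_r(s)}\lesssim r^{d+\sigma'}\jb s^{N_0}$ for some $N_0$. We take the geometric mean of the two bounds, with weight $\frac{d+\sigma}{d+\sigma'}$ for the second. For $N$ large this gives
\[
\nr{\hat F_r(s)}\lesssim r^{d+\sigma}\jb s^{-k-2}.
\]
Hence $\nr{\partial_\tau^kF_r(\tau)}\lesssim r^{d+\sigma}$, which is \eqref{dens1}. The same argument applied to $\nabla e(\lambda)f-\lambda^d\nabla\Phi_{\FF p}$ gives \eqref{dens2}.\qed

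\section{Preliminary results}\label{sec:prelim}

In this section and the next, $r\in]0,1]$ and the implicit constants do not depend on $r$. We fix $\rho\in]0,\rho_0[$, so that $\rho<1\leq\frac d2$.

\subsection{Notation}
We denote by $\nr\cdot$ and $\ip\cdot\cdot$ the norm and the inner product (linear on the left) of $L^2(\Gamma,dx)$, and by $\nr\cdot_U$ the norm of $L^2(U)$. The coefficients $G$, $w$ and all source terms are extended by 0 to the cavities. With $V=G-G_1$ we thus have
\[
|V|+|w-w_1|\lesssim\jb x^{-\rho}\quad\text{on }\Gamma.
\]
On the other hand, solutions and test functions $u\in H^1_{\rm loc}(\overline\Omega)$ are extended to $\Gamma$ by a fixed linear operator which preserves constants and satisfies
\begin{equation}\label{ext}
\nr u_{B_1}\lesssim\nr u_{\Omega_1},\qquad\nr{\nabla u}_{B_1}\lesssim\nr{\nabla u}_{\Omega_1}.
\end{equation}
It is obtained by applying Stein's extension operator to $u$ minus its mean on $\Omega_1$. We denote by $\Vc_R$ the set of functions in $H^1(\Gamma)$ which vanish on $\Gamma\setminus B_R$.

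For a real cut-off function $\eta$ we have
\begin{equation}\label{ims}
q(\eta u)=\Re q(u,\eta^2u)+\ip{G(u\otimes\nabla\eta)}{u\otimes\nabla\eta}.
\end{equation}
With \eqref{korn} this gives the Caccioppoli inequality: for $u\in\mathrm{Dom}(P)$, $R\geq1$ and $\kappa\geq1$,
\begin{equation}\label{cacc}
\nr{\nabla u}_{\Omega_R}\lesssim\kappa\nr u_{\Omega_{R+1}}+\kappa^{-1}\nr{Pu}_{\Omega_{R+1}}.
\end{equation}

For $*\in\{0,1\}$, let $q_*$, $P_*$ and $\Dc_*$ be defined on $\Gamma$ with the coefficients $(G_*,w_*)$. Translating a test function horizontally to infinity, we see that $q_1$ satisfies \eqref{korn} and that $w_1$ is bounded below. By dilation the same holds for $q_0$ and $w_0$. Testing on functions which oscillate rapidly in $y$, we get $\ip{G_*(y)(b\otimes e_d)}{b\otimes e_d}\gtrsim|b|^2$ for $b\in\C^m$. Therefore
\[
\nabla u=N_*(y)\Dc_*u,
\]
where $N_*(y)\in\Lc(\M)$ and its inverse are bounded. If $-\divg G_*\nabla u=F$, then
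\begin{equation}\label{dy}
\partial_y\Dc_*u=\Big(\partial_y\partial_1u,\dots,\partial_y\partial_{d-1}u,-F-\sum_{j<d}(G_*\nabla\partial_ju)e_j\Big).
\end{equation}

Finally, for $\f\in C_0^\infty(]0,+\infty[)$ we set $\tilde\f(\tau)=\tau^2\f(\tau)$ and
\[
\Pi_\f=\f(\sqrt P/r)w^{-1},\qquad\Pi_\f^*=\f(\sqrt{P_*}/r)w_*^{-1}\quad(*\in\{0,1\}).
\]
The adjoint of $\Pi_\f$ in $L^2(\Omega,dx)$ is $\Pi_{\bar\f}$. For $h\in L^2(\Omega)$ and $v\in H^1(\Omega)$ we have
\begin{equation}\label{Pi}
\nr{\Pi_\f h}+r^{-1}\nr{\nabla\Pi_\f h}\lesssim\nr h,\qquad q(\Pi_\f h,v)=r^2\ip{w\Pi_{\tilde\f}h}v.
\end{equation}
The operators $\Pi^0_\f$ and $\Pi^1_\f$ have the same properties on $\Gamma$.

\subsection{Regularity in a layered medium}
The following estimate goes back to \cite{CKV}.

\begin{lemma}\label{lem:lip}
If $v\in H^1(B_R)$ and $q_1(v,\cdot)=0$ on $\Vc_R$, then $\nr{\nabla v}_{L^\infty(B_{R/2})}\lesssim R^{-\frac d2}\nr{\nabla v}_{B_R}$, uniformly in $R>0$.
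\end{lemma}

\begin{proof}
We only use the bound on $G_1$ and \eqref{korn}, so by dilation we can take $R=1$. Horizontal difference quotients of $v$ solve the same equation. By \eqref{ims} for $q_1$ and induction, $\nr{\nabla\partial_{x'}^\alpha v}_{B_{3/4}}\lesssim\nr{\nabla v}_{B_1}$ for every $\alpha$. By \eqref{dy}, the same bound holds for $\partial_{x'}^\alpha\Dc_1v$ and $\partial_y\partial_{x'}^\alpha\Dc_1v$. The Sobolev embeddings in $y$ and in $x'$ then bound $\Dc_1v$, hence $\nabla v$, on $B_{1/2}$.
\end{proof}

Let $\hat u(\xi,y)=\int e^{-ix'\cdot\xi}u(x',y)\,dx'$. This transform decomposes $P_*$ into operators $P_*(\xi)$ on $L^2(I,w_*dy)$, with $P_*(\xi)\gtrsim|\xi|^2$. So there is $c_\f>0$ such that $\Pi^0_\f$ and $\Pi_\f^1$ vanish on the horizontal frequencies $|\xi|>c_\f r$.

\begin{lemma}\label{lem:band}
Let $*\in\{0,1\}$ and $c>0$.
\begin{enumerate}[\rm(i)]
\item If $u\in\mathrm{Dom}(P_*)$ and $\hat u=0$ for $|\xi|>cr$, then for almost all $y\in I$
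\[
\nr{u(\cdot,y)}_{\R^{d-1}}+r^{-1}\nr{\nabla u(\cdot,y)}_{\R^{d-1}}\lesssim r^{\frac12}\big(\nr u+r^{-2}\nr{P_*u}\big).
\]
\item If $u=\Pi_\f^*h$, then $\Dc_*u$ is Lipschitz, $\Dc_*u(0)\in\M_I$, and
\[
\nr u_{L^\infty}+r^{-1}\nr{\nabla u}_{L^\infty}+r^{-2}\nr{\nabla\Dc_*u}_{L^\infty}\lesssim r^{\frac d2}\nr h.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\nr u+r^{-2}\nr{P_*u}=1$. Then $\nr{\nabla\partial_{x'}^\alpha u}\lesssim r^{1+|\alpha|}$, and $\nr{\partial_y\Dc_*u}\lesssim r^2$ by \eqref{dy}. We get (i) by applying to $u$ and $\Dc_*u$ the inequality
\begin{equation}\label{sob}
\nr{g(\cdot,y)}_{\R^{d-1}}^2\leq2\nr g\,\nr{\partial_yg}.
\end{equation}
For (ii), we combine (i) with Bernstein's inequality in $x'$. This bounds $u$, $\nabla u$ and $\nabla\partial_ju$ for $j<d$. Then $\partial_y\Dc_*u$ is bounded by \eqref{dy}, with $F=r^2w_*\Pi^*_{\tilde\f}h$. In the half-space, $\Dc_*u(0)e_d=0$ is the boundary condition.
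\end{proof}

At leading order the layers are not seen by $u$ and $\Dc_*u$, although they are seen by $\nabla u$.

\begin{lemma}\label{lem:thin}
Let $h\in L^2(\Gamma)$, $u_1=\Pi_\f^1h$ and $u_0=\Pi_\f^0h$. Then
\[
|u_1(0)-u_0(0)|+r^{-1}|\Dc_1u_1(0)-\Dc_0u_0(0)|\lesssim r^{\frac d2+1}\nr h.
\]
\end{lemma}

\begin{proof}
For $\zeta$ non-real and bounded, let $S_*(\zeta)=(r^{-2}P_*-\zeta)^{-1}w_*^{-1}$. Let $h,k$ have norm 1 and horizontal frequencies in $\{|\xi|\leq c_\f r\}$. With $v_1=S_1(\zeta)h$ and $v_0=S_0(\bar\zeta)k$ we have
\[
\ip{(S_1(\zeta)-S_0(\zeta))h}k=-r^{-2}\ip{(G_1-G_0)\nabla v_1}{\nabla v_0}+\zeta\ip{(w_1-w_0)v_1}{v_0}.
\]
The integrands are supported in $\{|y|\leq1\}$, so this is $O(r|\Im\zeta|^{-2})$ by Lemma \ref{lem:band}(i). The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} gives $\nr{\Pi_\f^1-\Pi_\f^0}_{\Lc(L^2)}\lesssim r$, and the same holds for $\tilde\f$.

Let $\delta=u_1-u_0$. On $U=\{y>1\}$ we have $-\divg G_+\nabla\delta=r^2w_+(\Pi^1_{\tilde\f}-\Pi^0_{\tilde\f})h$, so $\nr{\partial_y^2\delta}_U\lesssim r\nr{\partial_y\delta}_U+r^3$. Since $\nr{\partial_y\delta}_U^2\lesssim\nr\delta_U\nr{\partial_y^2\delta}_U$, we obtain $\nr{\partial_y^j\delta}_U\lesssim r^{1+j}$ for $j\leq2$. By \eqref{sob} on $U$ and Bernstein's inequality, $|\delta|+r^{-1}|\nabla\delta|\lesssim r^{d/2+1}$ on $U$. As $\Dc_1=\Dc_0$ on $U$, this is the required estimate at the point $(0,2)$. We move it to the origin with Lemma \ref{lem:band}(ii).
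\end{proof}

\subsection{The scale invariant model}
Let $p\in\C^m$. By Lemma \ref{lem:band}(ii) there is $g_\f\in L^2(\Gamma)$ such that
\[
\forall k\in L^2(\Gamma),\quad\ip{g_\f}k=\ip p{(\Pi^0_{\bar\f}k)(0)}_{\C^m}.
\]
Formally $g_\f=\Pi^0_\f(p\delta_0)$. We have
\begin{equation}\label{g}
\nr{g_\f}\lesssim r^{\frac d2}|p|,\qquad\Pi^0_\f(w_0g_\psi)=g_{\f\psi}.
\end{equation}
In particular Lemma \ref{lem:band} applies to $g_\f$. For $\xi\neq0$, let $q_\xi$ be the form of $P_0(\xi)$. We define the static response $\gamma_\xi p\in H^1(I)$ by $q_\xi(\gamma_\xi p,v)=\ip p{v(0)}$ for all $v\in H^1(I)$.

\begin{lemma}\label{lem:model}
There are linear maps $\EE:\C^m\to\C^m$ and $\FF:\C^m\to\M_I$ such that
\[
g_\f(0)=\Big(\int\f(\lambda/r)\lambda^{d-1}d\lambda\Big)\EE p,\qquad\Dc_0g_\f(0)=\Big(\int\f(\lambda/r)\lambda^dd\lambda\Big)\FF p.
\]
For $p'\in\C^m$ and $j<d$ we have, with inner products in $L^2(I,w_0dy)$,
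\begin{align}
\ip{\EE p}{p'}&=(2\pi)^{1-d}\int_{S^{d-2}}\ip{P_0(\omega)^{\frac{4-d}4}\gamma_\omega p}{P_0(\omega)^{\frac{4-d}4}\gamma_\omega p'}\,d\omega,\label{E}\\
\ip{(\FF p)e_j}{p'}&=(2\pi)^{1-d}\int_{S^{d-2}}i\omega_j\ip{P_0(\omega)^{\frac{3-d}2}\gamma_\omega p}{\gamma_\omega p'}\,d\omega.\label{F}
\end{align}
In particular $\EE$ is positive definite.
\end{lemma}

\begin{proof}
Write $g_{\f,r}$ for $g_\f$. The model is invariant under dilations, so $g_{\f(\cdot/r),1}(x)=g_{\f,r}(x)=r^dg_{\f,1}(rx)$. The maps $\f\mapsto g_{\f,1}(0)$ and $\f\mapsto\Dc_0g_{\f,1}(0)$ are distributions on $]0,+\infty[$ by \eqref{g} and Lemma \ref{lem:band}. They are homogeneous of degrees $d-1$ and $d$, which gives the first statement.

We have $\hat g_{\f,1}(\xi,\cdot)=P_0(\xi)\f(\sqrt{P_0(\xi)})\gamma_\xi p$. For $\xi=\kappa\omega$ with $|\omega|=1$ we have $\gamma_\xi p(y)=\kappa^{-1}\gamma_\omega p(\kappa y)$, and hence
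\[
\ip{\hat g_{\f,1}(\xi,0)}{p'}=q_\xi(\hat g_{\f,1}(\xi,\cdot),\gamma_\xi p')=\kappa\ip{P_0(\omega)^2\f(\kappa\sqrt{P_0(\omega)})\gamma_\omega p}{\gamma_\omega p'}.
\]
We multiply by $(2\pi)^{1-d}$ or by $(2\pi)^{1-d}i\xi_j$ and integrate in polar coordinates. Since $\int\kappa^{l-1}\f(\kappa\tau)\,d\kappa=\tau^{-l}\int\lambda^{l-1}\f(\lambda)\,d\lambda$, the spectral theorem gives \eqref{E} and \eqref{F}. Finally, $\gamma_\omega$ is injective.
\end{proof}

\section{Elliptic regularity at large scales}\label{sec:elliptic}

In this section we prove Proposition \ref{prop:average}.

\subsection{Morrey estimates}
For $s\in\R$ we set
\[
[F]_s=\sup_{1\leq R\leq1/r}(rR)^{-s}\nr F_{B_R},\qquad\nr F_s=\nr F+[F]_s.
\]
These quantities increase with $s$, and $[F]_s=\nr F_{B_{1/r}}$ for $s\leq0$. Summing over dyadic shells, we get for $s>0$ and $a\geq0$
\begin{equation}\label{mult}
\nr{\jb x^{-a}F}_s\lesssim r^a\nr F_{s+a}.
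\end{equation}

\begin{proposition}\label{prop:morrey}
Let $s\in[0,\frac d2[$.
\begin{enumerate}[\rm(i)]
\item For $u\in H^1(B_{1/r})$ we have $[u]_s\lesssim[u]_0+r^{-1}[\nabla u]_{s-1}$.
\item If $u\in H^1(B_{1/r})$ and $q_1(u,z)=r\ip Fz+\ip K{\nabla z}$ for all $z\in\Vc_{1/r}$, then
\[
[\nabla u]_s\lesssim[\nabla u]_0+[F]_{s-1}+[K]_s.
\]
\item If $u\in H^1(\Omega_{1/r})$, $F\in L^2(\Omega)$ and $q(u,z)=r\ip Fz$ for all $z\in\Vc_{1/r}$, then
\[
[\nabla u]_s\lesssim[\nabla u]_0+[F]_{s-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\stepp We use Campanato's iteration (see \cite[Chapter III]{Giaquinta}). Let $Y\geq0$ be a non-decreasing function such that, for $1\leq\theta R\leq R\leq1/r$,
\begin{equation}\label{iter}
Y(\theta R)\leq C\big(\theta^{\frac d2}+R^{-\frac\rho2}\big)Y(R)+CM(rR)^s.
\end{equation}
Then $Y(R)\lesssim(rR)^s(Y(1/r)+M)$ on $[1,1/r]$. Indeed, choose $\theta$ and then $R_1\geq1/\theta$ such that $C(\theta^{d/2}+R_1^{-\rho/2})\leq\theta^s/2$. The claim is clear if $1/r\leq R_1$. Otherwise, the supremum $S$ of $(rR)^{-s}Y(R)$ on $[\theta R_1,1/r]$ satisfies $S\leq S/2+\theta^{-s}(CM+Y(1/r))$. On $[1,\theta R_1]$ we use monotonicity.

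\stepp The Poincar\'e inequality gives $\nr u_{B_{\theta R}}\leq\theta^{d/2}\nr u_{B_R}+CR\nr{\nabla u}_{B_R}$, and (i) follows.

\stepp For (ii) and (iii), let $z\in\Vc_R$ be such that $v=u-z$ satisfies $q_1(v,\cdot)=0$ on $\Vc_R$. We have $\nr{\nabla z}+\nr{\nabla v}_{B_R}\lesssim\nr{\nabla u}_{B_R}$. By Lemma \ref{lem:lip}, and since $\rho<\frac d2$,
\[
\nr{\nabla v}_{B_{\theta R}}\lesssim\theta^{\frac d2}\nr{\nabla u}_{B_R},\qquad\nr{V\nabla v}_{B_R}\lesssim R^{-\rho}\nr{\nabla u}_{B_R}.
\]
In case (ii) we have $q_1(z)=r\ip Fz+\ip K{\nabla z}$, so $\nr{\nabla z}\lesssim rR\nr F_{B_R}+\nr K_{B_R}$. This gives \eqref{iter} for $Y(R)=\nr{\nabla u}_{B_R}$.

In case (iii) we have $q(z)=r\ip Fz-\ip{V\nabla v}{\nabla z}$. The Poincar\'e inequality for the extension of $z|_\Omega$ gives $\nr z_\Omega\lesssim R\nr{\nabla z}_\Omega$. Hence
\[
\nr{\nabla z}_\Omega\lesssim rR\nr F_{B_R}+R^{-\frac\rho2}\nr{\nabla u}_{B_R}.
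\]
By \eqref{ext}, $\nr{\nabla u}_{B_{\theta R}}\lesssim\nr{\nabla v}_{B_{\theta R}}+\nr{\nabla z}_\Omega$, and \eqref{iter} holds again.
\end{proof}

In particular, if $q(u,\cdot)=0$ on $\Vc_R$, then for $s<\frac d2$ and $1\leq R'\leq R$
\begin{equation}\label{harm}
\nr{\nabla u}_{B_{R'}}\lesssim(R'/R)^s\nr{\nabla u}_{B_R}.
\end{equation}

\subsection{Static solutions}
Let $\dot H$ be the completion of $H^1(\Omega)$ for the form $q$. Its elements are functions of $H^1_{\rm loc}(\overline\Omega)$ modulo constants. For $K\in L^2(\Gamma,\M)$, let $v_K\in\dot H$ be defined by $q(v_K,z)=\ip K{\nabla z}$ for all $z\in\dot H$. Then $TK=\nabla v_K$ defines a bounded selfadjoint operator on $L^2(\Gamma,\M)$. We set $L^{2,a}=L^2(\jb x^{2a}dx)$.

\begin{proposition}\label{prop:static}
The operator $T$ is bounded on $L^{2,a}$ for $|a|<\frac d2$. For $W\in\M_I$ there is a static solution $\Phi_W$ satisfying \eqref{Phi}, unique up to a constant. For $K\in L^2(\Omega_R,\M)$ we have
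\begin{equation}\label{dual}
\ip{\nabla\Phi_W}K=\ip{N_1W}{K-VTK}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U_0=B_1$ and $U_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\geq1$. By \eqref{harm} and selfadjointness, $\nr{\1_{U_j}T\1_{U_k}}\lesssim2^{-s|j-k|}$ for every $s<\frac d2$. The first statement follows from the Schur test.

The first $d-1$ columns of $N_1(y)W$ are constant, so $N_1W=\nabla\ell$ for some Lipschitz function $\ell$. The matrix $G_1\nabla\ell$ only depends on $y$, and its last column is the constant $We_d$, which vanishes in the case of the half-space. Thus $q_1(\ell,z)=0$ for $z$ with bounded support. For $a\in]\frac d2-\rho,\frac d2[$ we have $V\nabla\ell\in L^{2,-a}$. Then $T(V\nabla\ell)\in L^{2,-a}$ is a gradient, being a local limit of gradients. We define $\Phi_W$ by
\[
\nabla\Phi_W=\nabla\ell-T(V\nabla\ell)\quad\text{on }\Omega.
\]
For $z$ with bounded support, $q(\Phi_W,z)=q(\ell,z)-\ip{V\nabla\ell}{\nabla z}=q_1(\ell,z)=0$. Both \eqref{Phi} and \eqref{dual} follow from the definition. If $\Phi$ is the difference of two such solutions, then $\nr{\nabla\Phi}_{B_R}\lesssim R^a$ for some $a<\frac d2$. Letting $R\to+\infty$ in \eqref{harm} with $s>a$ gives $\nabla\Phi=0$.
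\end{proof}

\subsection{Comparison with the layered medium}

\begin{proposition}\label{prop:compare}
Let $h\in L^2(\Omega)$ with $\nr h\leq1$, $u=\Pi_\f h$ and $\delta=u-\Pi^1_\f h$. Then
\begin{align}
\nr u_s+r^{-1}\nr{\nabla u}_s&\lesssim1&&\text{for }s<\tfrac d2,\label{c1}\\
\nr{\nabla\delta}_s&\lesssim r^{1+\rho}&&\text{for }s<\tfrac d2-\rho,\label{c2}\\
\nr\delta_s&\lesssim r^\rho&&\text{for }s<\tfrac d2.\label{c3}
\end{align}
\end{proposition}

\begin{proof}
\stepp By \eqref{Pi}, the estimate \eqref{c1} holds for $s\leq0$. If $0<s<\frac d2$ and \eqref{c1} holds at order $s-1$ for all $\f$, then it holds at order $s$ by Proposition \ref{prop:morrey}(i) and (iii), with $F=rw\Pi_{\tilde\f}h$.

\stepp We prove \eqref{c2} and \eqref{c3} for $s\leq0$. For $\zeta$ non-real and bounded, let $v=(r^{-2}P-\zeta)^{-1}w^{-1}h$ and $v_1=(r^{-2}P_1-\zeta)^{-1}w_1^{-1}h$. By Proposition \ref{prop:morrey}(i)--(ii), $\nr{v_1}_{s'}+r^{-1}\nr{\nabla v_1}_{s'}\lesssim|\Im\zeta|^{-1}$ for $s'\in]\rho,1[$. For $z\in H^1(\Omega)$ we have
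\[
r^{-2}q(v-v_1,z)-\zeta\ip{w(v-v_1)}z=-r^{-2}\ip{V\nabla v_1}{\nabla z}+\zeta\ip{(w-w_1)v_1}z.
\]
By \eqref{mult}, the right-hand side is $O(r^\rho|\Im\zeta|^{-1})(\nr z+r^{-1}\nr{\nabla z})$. Hence
\[
\nr{v-v_1}_\Omega+r^{-1}\nr{\nabla(v-v_1)}_\Omega\lesssim r^\rho|\Im\zeta|^{-2}.
\]
The Helffer--Sj\"ostrand formula gives $\nr\delta_\Omega+r^{-1}\nr{\nabla\delta}_\Omega\lesssim r^\rho$. In the cavities, $u$ and $\Pi^1_\f h$ satisfy this bound separately, by \eqref{c1} and Lemma \ref{lem:band}.

\stepp For $z\in H^1(\Gamma)$, \eqref{Pi} gives
\begin{equation}\label{eqdelta}
\ip{G_1\nabla\delta+V\nabla u}{\nabla z}=r^2\ip Fz,\qquad F=w_1(\Pi_{\tilde\f}-\Pi^1_{\tilde\f})h+(w-w_1)\Pi_{\tilde\f}h.
\end{equation}
Let $0<s<\frac d2-\rho$. By \eqref{mult} and \eqref{c1},
\begin{equation}\label{c4}
r^{-1}\nr{V\nabla u}_s+\nr{(w-w_1)\Pi_{\tilde\f}h}_s\lesssim r^\rho.
\end{equation}
If \eqref{c2}--\eqref{c3} hold at order $s-1$ for all $\f$, then $\nr F_{s-1}\lesssim r^\rho$, and they hold at order $s$ by Proposition \ref{prop:morrey}(i)--(ii). So both hold for all $s<\frac d2-\rho$. Since $\rho<1$, one more application of (i) gives \eqref{c3} for $s<\frac d2$.
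\end{proof}

The gradients of $\Pi_\f h$ and $\Pi^1_\f h$ need not be close on a fixed ball. This is where the static solutions appear.

\begin{proposition}\label{prop:local}
Let $R\geq1$ and $\sigma\in[0,\rho[$. For $h\in L^2(\Omega)$, $u=\Pi_\f h$ and $u_0=\Pi^0_\f h$ we have
\[
\nr{u-u_0(0)}_{\Omega_R}+r^{-1}\nr{\nabla u-\nabla\Phi_{\Dc_0u_0(0)}}_{\Omega_R}\lesssim r^{\frac d2+\sigma}\nr h.
\]
\end{proposition}

\begin{proof}
Let $\nr h=1$ and $u_1=\Pi^1_\f h$. By Lemma \ref{lem:thin}, we may replace $u_0(0)$ by $u_1(0)$ and $\Dc_0u_0(0)$ by $W=\Dc_1u_1(0)$. We fix $a\in]0,\frac d2[$ with $a+\rho>\frac d2+\sigma$. By \eqref{c3}, $\nr{u-u_1}_{B_R}\lesssim r^{a+\rho}$, and by Lemma \ref{lem:band}, $\nr{u_1-u_1(0)}_{B_R}\lesssim r^{d/2+1}$. This bounds the first term.

\stepp Let $K\in L^2(\Omega_R,\M)$ have norm 1, and let $v=v_K$. Then $\nr{\jb x^a\nabla v}\lesssim1$. We set $\Sigma=G\nabla u-G_1\nabla u_1$. Since $\ip{\nabla u}K=q(u,v)$ and $\ip{\nabla u_1}K=q(u_1,v)$, we have
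\begin{equation}\label{split}
\ip{\nabla u}K=\ip{\nabla u_1}{K-V\nabla v}+\ip\Sigma{\nabla v}.
\end{equation}
By Lemma \ref{lem:band},
\[
|\nabla u_1-N_1W|\lesssim r^{\frac d2+1}\min(1,r|x|)\leq r^{\frac d2+1+\sigma}|x|^\sigma.
\]
Moreover $\int|x|^\sigma|K-V\nabla v|\lesssim1$, because $\jb x^{\sigma-\rho-a}\in L^2$. By \eqref{dual}, the first term on the right of \eqref{split} is therefore $\ip{\nabla\Phi_W}K+O(r^{d/2+1+\sigma})$.

\stepp It remains to prove that $\ip\Sigma{\nabla v}=O(r^{1+\rho+a})$. With the notation of \eqref{eqdelta}, $\Sigma=G_1\nabla\delta+V\nabla u$. By Proposition \ref{prop:compare} and \eqref{c4},
\[
\nr\Sigma\lesssim r^{1+\rho},\qquad\nr F_s\lesssim r^\rho\quad\text{for }s<\tfrac d2-\rho.
\]
Let $\bar v$ be the mean of $v$ on the connected set $B_{2/r}\setminus B_{1/r}$, and $z=\chi(r|x|)(v-\bar v)$. The Poincar\'e inequality on this set gives
\[
\nr{\nabla(v-z)}\lesssim r^a,\qquad\nr{\jb x^a\nabla z}\lesssim1.
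\]
In particular $\ip\Sigma{\nabla(v-z)}=O(r^{1+\rho+a})$. The field $x\jb x^{2a-2}$ is tangent to $\partial\Gamma$, and its divergence is at least $\min(d,d+2a-2)\jb x^{2a-2}$. An integration by parts then gives the Hardy inequality $\nr{\jb x^{a-1}z}\lesssim\nr{\jb x^a\nabla z}$. By \eqref{eqdelta},
\[
|\ip\Sigma{\nabla z}|=r^2|\ip Fz|\lesssim r^2\nr{\jb x^{1-a}F}_{B_{2/r}}\lesssim r^{1+\rho+a}.
\]
The last inequality is immediate if $a\leq1$. If $a>1$ it follows from \eqref{mult}, since $a-1<\frac d2-\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:average}}
We choose $\rho>\sigma$ and assume that $\nr f=1$. Let $\psi\in C_0^\infty(]0,+\infty[,\R)$ be equal to 1 on the support of $\f$. For $k\in L^2(\Omega)$, Proposition \ref{prop:local} gives
\[
\ip{\psi(\sqrt P/r)f}k=\ip{wf}{\Pi_\psi k}=\ip{g_\psi}k+O(r^{\frac d2+\sigma})\nr k.
\]
So $h=w\psi(\sqrt P/r)f$ satisfies $\nr{h-wg_\psi}\lesssim r^{d/2+\sigma}$ and $\nr h\lesssim r^{d/2}$. By \eqref{g} and Lemma \ref{lem:band} we have $\nr{g_\psi}_{L^\infty}\lesssim r^d$. Splitting at $|x|=1/r$, we get $\nr{(w-w_1)g_\psi}\lesssim r^{d/2+\rho}$. By Lemma \ref{lem:band}(i) and duality we also have
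\[
\nr{\1_{|y|\leq1}g_\psi}\lesssim r^{\frac{d+1}2},\qquad\nr{\Pi^0_\psi\1_{|y|\leq1}}_{\Lc(L^2)}\lesssim r^{\frac12}.
\]
Since $\Pi^0_\f=\Pi^0_\f w_0\Pi^0_\psi$, we obtain $\Pi^0_\f h=g_\f+\Pi^0_\f h'$, where
\[
h'=h-w_1g_\psi+w_0\Pi^0_\psi(w_1-w_0)g_\psi,\qquad\nr{h'}\lesssim r^{\frac d2+\sigma}.
\]
We apply Proposition \ref{prop:local} to $\f(\sqrt P/r)f=\Pi_\f h$, and Lemma \ref{lem:band}(ii) to $\Pi^0_\f h'$. In $L^2(\Omega_R)$ this gives
\[
\f(\sqrt P/r)f=g_\f(0)+O(r^{d+\sigma}),\qquad\nabla\f(\sqrt P/r)f=\nabla\Phi_{\Dc_0g_\f(0)}+O(r^{d+1+\sigma}).
\]
We conclude with Lemma \ref{lem:model}.\qed

\section{The commutators method in a layered medium}\label{sec:mourre}

We prove here Proposition \ref{prop:propag}. The argument is first given for a general vector field and any $r>0$, since it will be used again for Theorem \ref{th:full}. In this section and the next, norms are taken on $\Omega$.

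\subsection{A uniform propagation estimate}
We rely on the minimal velocity estimate of Hunziker, Sigal and Soffer, in the following particular case.

\begin{theorem}[{\cite[Theorem 1.1]{HSS}}]\label{th:HSS}
Let $\Lambda$ and $A$ be selfadjoint operators. Assume that $\Lambda$ is bounded and that $\theta\mapsto e^{-i\theta A}\Lambda e^{i\theta A}$ is smooth in norm, with derivative $\dot\Lambda=i[\Lambda,A]$ at 0. Assume that $\1_J(\Lambda)\dot\Lambda\1_J(\Lambda)\geq c\1_J(\Lambda)$ for some open interval $J$ and $c>0$. Let $g\in C_0^\infty(J)$, $\vartheta\in]0,c[$ and $N\in\N$. Then, uniformly in $s\geq1$ and $a\in\R$,
\[
\nr{\1_{\R_-}(A-a-\vartheta s)e^{-is\Lambda}g(\Lambda)\1_{\R_+}(A-a)}\lesssim s^{-N}.
\]
\end{theorem}

Let $\Rc$ be a set of dyadic numbers. For each $r\in\Rc$ we consider a smooth real vector field $X$ on $\R^d$, with Jacobian matrix $DX$. We assume that $X(0)=0$, that its flow $\Psi_\theta$ preserves $\Omega$, and that for every $k\in\N$
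\begin{equation}\label{X}
\sup_{r\in\Rc}\big\|X^k\big(G,\,w,\,DX,\,r^{-1}\nabla\divg X\big)\big\|_{L^\infty(\Omega)}<+\infty.
\end{equation}
For $v\in H^1(\Omega)$ we set
\begin{equation}\label{qdot}
\dot q(v)=2\Re\ip{G\nabla v}{(\nabla v)DX}+\Re\ip{G\nabla v}{v\otimes\nabla\divg X}-\ip{(XG)\nabla v}{\nabla v}.
\end{equation}

\begin{proposition}\label{prop:abstract}
Let $\f\in C_0^\infty(]\frac12,2[)$. Assume that for each $\tau\in\operatorname{supp}\f$ there exist $c,\eta>0$ such that
\begin{equation}\label{pos}
r^{-2}\dot q(v)+\tau^2\ip{(Xw)v}v\geq c\nr v^2
\end{equation}
for all $r\in\Rc$ and all $v$ in the range of $\1_{[\tau-\eta,\tau+\eta]}(\sqrt P/r)$. Then for $R\geq1$ and $N\in\N$ we have, uniformly in $r\in\Rc$ and $t\in\R$,
\[
\big\|\1_{\Omega_R}\f(\sqrt P/r)e^{-it\sqrt P}\1_{\Omega_R}\big\|_{\Lc(L^2)}\lesssim\jb{rt/\jb r}^{-N}.
\]
\end{proposition}

\begin{proof}
All the bounds below are uniform in $r\in\Rc$.

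\stepp Let $J_\theta=\det D\Psi_\theta$. The operators $U_\theta v=J_\theta^{1/2}\,v\circ\Psi_\theta$ form a unitary group $e^{i\theta A}$ on $L^2(\Omega,dx)$, with $iA=X+\frac12\divg X$. Let $H^1_r$ be $H^1(\Omega)$ with the norm $\nr v+r^{-1}\nr{\nabla v}$, and let $H_r^{-1}$ be its antidual. Let $Q_\theta:H^1_r\to H_r^{-1}$ be given by the form $r^{-2}q(U_\theta v)+\ip{wU_\theta v}{U_\theta v}$. After a change of variables, this form is
\[
r^{-2}\ip{(G\circ\Psi_{-\theta})\nabla_\theta v}{\nabla_\theta v}+\ip{(w\circ\Psi_{-\theta})v}v,
\]
where $\nabla_\theta v=\big(\nabla v-\frac12v\otimes\nabla\log J_{-\theta}\big)(D\Psi_{-\theta})^{-1}$. We have
\[
\partial_\theta D\Psi_\theta=(DX\circ\Psi_\theta)D\Psi_\theta,\qquad\partial_\theta\nabla\log J_\theta=\big((\nabla\divg X)\circ\Psi_\theta\big)D\Psi_\theta.
\]
So by \eqref{X}, the form of $Q_\theta$ is the integral of a quadratic expression in $(v,r^{-1}\nabla v)$ whose coefficients are smooth functions of $\theta\in[-1,1]$ with values in $L^\infty$. It is coercive, since $U_{\pm\theta}$ is bounded on $H_r^1$. Its derivative at 0 is $r^{-2}\dot q(v)-\ip{(Xw)v}v$.

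Let $Z=w^{1/2}(1+r^{-2}P)^{-1}w^{-1/2}=w^{1/2}Q_0^{-1}w^{1/2}$. This operator is selfadjoint on $L^2(\Omega,dx)$, with $0\leq Z\leq1$, and
\begin{equation}\label{Z}
U_{-\theta}ZU_\theta=(w\circ\Psi_{-\theta})^{\frac12}Q_\theta^{-1}(w\circ\Psi_{-\theta})^{\frac12}
\end{equation}
is smooth in $\theta$. By the Helffer--Sj\"ostrand formula, the same holds for any smooth function of $Z$. We set $\Lambda=\beta(Z)$, where $\beta\in C^\infty([0,1])$, $\beta'<0$ and $\beta((1+\tau^2)^{-1})=\tau$ for $\tau\in[\frac12,2]$. For $g$ supported in $]\frac12,2[$ we have $g(\Lambda)=w^{1/2}g(\sqrt P/r)w^{-1/2}$.

\stepp Let $\tau\in\operatorname{supp}\f$, $b=(1+\tau^2)^{-1}$ and $J=]\tau-\eta,\tau+\eta[$ with $\eta$ small. Let $h=\1_J(\Lambda)h$ have norm 1, and $v=w^{-1/2}Zh$. Then $(Z-b)h=O(\eta)$, so $w^{-1/2}h=b^{-1}v+O(\eta)$. Differentiating \eqref{Z} gives
\begin{align*}
\ip{\dot Zh}h&=-\Re\ip{(Xw)v}{w^{-\frac12}h}-r^{-2}\dot q(v)+\ip{(Xw)v}v\\
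&=-r^{-2}\dot q(v)-\tau^2\ip{(Xw)v}v+O(\eta).
\end{align*}
Writing $\Lambda=\beta(b)+(Z-b)\beta_1(Z)$ with $\beta_1$ smooth, we also get $\ip{\dot\Lambda h}h=\beta'(b)\ip{\dot Zh}h+O(\eta)$. Now \eqref{pos} applies to $v$, and $\nr v\gtrsim1$. Hence $\ip{\dot\Lambda h}h\gtrsim1$ if $\eta$ is small enough.

We apply Theorem \ref{th:HSS} to the direct sums over $r\in\Rc$ of the operators $\Lambda$ and $A$, with $a=-\vartheta s/2$. For $g\in C_0^\infty(J)$ and $s\geq1$ this gives
\begin{equation}\label{AA}
\nr{\jb A^{-N}e^{-is\Lambda}g(\Lambda)\jb A^{-N}}\lesssim\jb s^{-N},
\end{equation}
since $\jb A^{-N}$ is $O(s^{-N})$ where $|A|\geq\vartheta s/2$. The estimate is clear for $|s|\leq1$ and follows by taking adjoints for $s\leq-1$. By a partition of unity it holds for $g(\tau)=(1+\tau^2)^{2N}\f(\tau)$.

\stepp We now replace the weights $\jb A^{-N}$ by spatial cut-offs. Let $k\in\N$ and $\omega=\min(\jb{\e rx}^k,M)$. Then $|\nabla\omega|\leq k\e r\omega$, so $\omega Q_0\omega^{-1}=Q_0+O(\e)$ in $\Lc(H_r^1,H_r^{-1})$. For $\e$ small, $\omega Q_0^{-1}\omega^{-1}$ is thus bounded from $H_r^{-1}$ to $H_r^1$, uniformly in $M\geq1$. The derivatives $Q^{(j)}$ of $Q_\theta$ at 0 also remain bounded after conjugation by $\omega$.

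The $j$-th derivative $Z^{(j)}$ of \eqref{Z} at 0 is a linear combination of terms
\[
(X^lw^{\frac12})\,Q_0^{-1}Q^{(j_1)}Q_0^{-1}\cdots Q^{(j_n)}Q_0^{-1}\,(X^{l'}w^{\frac12}).
\]
Since $|X(x)|\lesssim|x|$, we have $|A((X^lw^{1/2})v)|\lesssim\jb{rx}(|v|+r^{-1}|\nabla v|)$ pointwise. Letting $M\to+\infty$, we obtain for all $j,k\in\N$
\[
\nr{\jb{rx}^kZ^{(j)}h}+\nr{\jb{rx}^kAZ^{(j)}h}\lesssim\nr{\jb{rx}^{k+1}h}.
\]
Set $|h|_{n,k}=\sum_{j\leq n}\nr{\jb{rx}^kA^jh}$. As $A^nZ$ is a linear combination of the $Z^{(j)}A^{n-j}$, we get $|Zh|_{n+1,k}\lesssim|h|_{n,k+1}$. After $N$ iterations,
\[
\nr{\jb A^NZ^N\1_{\Omega_R}}\lesssim\jb r^N.
\]

\stepp We have $\f(\Lambda)=Z^Ng(\Lambda)Z^N$. If $r\leq1$, the conclusion follows from \eqref{AA} with $s=rt$. For general $r$ and $s\geq1$, we use the last estimate in the form
\[
\nr{\1_{\{|A|\geq\vartheta s/2\}}Z^N\1_{\Omega_R}}\lesssim(\jb r/s)^N.
\]
Consider $\1_{\Omega_R}Z^Ne^{-is\Lambda}g(\Lambda)Z^N\1_{\Omega_R}$, for each piece $g$ of the partition of unity. Up to an error $O((\jb r/s)^N)$, we can insert $\1_{\R_-}(A-\vartheta s/2)$ on the left of $e^{-is\Lambda}g(\Lambda)$ and $\1_{\R_+}(A+\vartheta s/2)$ on its right. What remains is $O(s^{-N})$ by Theorem \ref{th:HSS}. The other values of $s$ are treated as above.
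\end{proof}

\subsection{Application to low frequencies}

\begin{proof}[Proof of Proposition \ref{prop:propag}]
Let $\e\in]0,1]$, to be chosen small. For $r\leq\e/2$ we set $L=\e/r\geq2$ and
\[
X=\big(1-\chi(|x|/L)\big)\Big(x'\cdot\nabla_{x'}+\big(1-\chi(y/L)\big)y\partial_y\Big).
\]
This field vanishes for $|x|\leq L$ and is horizontal for $|y|\leq L$. So its flow preserves $\Omega$, and $XG_1=0$, $Xw_1=0$. For $k\geq1$, $X^k$ is a combination of the operators $(x'\cdot\nabla_{x'})^j(y\partial_y)^l$. The coefficients are bounded independently of $L$, and supported in $\{|x|\geq L\}$, and in $\{|y|\geq L\}$ if $l\geq1$. By \eqref{long},
\[
\nr{X^k(G,w)}_{L^\infty}\lesssim L^{-\rho_0}.
\]
As a function of $x/L$, the matrix $DX-\mathrm{Id}$ does not depend on $L$. It is the sum of an element of $C_0^\infty(\R^d)$ and of a smooth compactly supported function of the last variable. This class is stable under differentiation and under $X$. Hence \eqref{X} holds for fixed $\e$. Moreover $DX-\mathrm{Id}$ is bounded independently of $\e$ and supported in the slab $S=\{|y|\leq2L\}$.

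We check \eqref{pos} with $\eta=\frac14$. In this paragraph the constants do not depend on $\e$. Let $v$ have norm 1 and belong to the range of $\1_{[1/4,4]}(\sqrt P/r)$. Then $v=\Pi_\psi(wv)$ for a fixed $\psi$. By Proposition \ref{prop:compare} and Lemma \ref{lem:band}(i),
\[
\nr v_S+r^{-1}\nr{\nabla v}_S\lesssim\sqrt\e+r^\rho.
\]
This is not enough to estimate the second term of \eqref{qdot} directly, because $\nabla\divg X$ is of size $r/\e$. But $b=\divg X-d$ is bounded and supported in $S$, and
\[
\ip{G\nabla v}{v\otimes\nabla b}=\ip{wPv}{bv}-\ip{G\nabla v}{b\nabla v}.
\]
For $\tau\in]\frac12,2[$ we deduce
\[
r^{-2}\dot q(v)+\tau^2\ip{(Xw)v}v=2r^{-2}q(v)+O\big(\sqrt\e+r^\rho+L^{-\rho_0}\big).
\]
Since $q(v)\gtrsim r^2$, we can fix $\e$ and then $r_0$ such that \eqref{pos} holds for all $r\leq r_0$.

Proposition \ref{prop:abstract} gives the required estimate in $\Lc(L^2(\Omega_R))$. For the gradient we apply it to $\f$ and $\tilde\f$ on $\Omega_{R+1}$ and use \eqref{cacc}.
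\end{proof}

\section{Local energy decay}\label{sec:decay}

\subsection{Contribution of low frequencies}

\begin{proof}[Proof of Theorem \ref{th:decay}]
By Theorem \ref{th:density} we have in $H^1(\Omega_R)$
\[
u_\phi(t)=\int_0^{\lambda_0}\phi(\lambda)\Big(\cos(t\lambda)e(\lambda)f_0+\frac{\sin(t\lambda)}\lambda e(\lambda)f_1\Big)d\lambda,
\]
and we can differentiate in $t$ under the integral. If $\alpha>0$ and $\nr{\partial_\lambda^kb(\lambda)}\lesssim\lambda^{\alpha-1-k}$ for all $k$, a dyadic decomposition and integrations by parts give, for $N>\alpha$,
\[
\Big\|\int_0^{\lambda_0}e^{\pm it\lambda}\phi(\lambda)b(\lambda)\,d\lambda\Big\|\lesssim\sum_{r\text{ dyadic}}r^\alpha\jb{rt}^{-N}\lesssim t^{-\alpha}.
\]
So $f_0$ contributes $O(t^{-d})$ to $u_\phi$, and $O(t^{-d-1})$ to $\partial_tu_\phi$ and $\nabla u_\phi$. For $f_1$, the remainders in \eqref{dens1}--\eqref{dens2} contribute $O(t^{1-d-\sigma})$ to $u_\phi$, and $O(t^{-d-\sigma})$ to $\partial_tu_\phi$ and $\nabla u_\phi$. The leading terms are given by
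\[
\int_0^{+\infty}e^{it\lambda}\phi(\lambda)\lambda^{l-1}\,d\lambda=(l-1)!\,i^l\,t^{-l}+O(t^{-\infty}),
\]
with $l=d-1$ for $u_\phi$ and $l=d$ for its derivatives.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The expansion follows from Theorem \ref{th:decay}, with
\[
\frac{c_R(p)}{((d-1)!)^2}=
\begin{cases}
|\EE p|^2\int_{\Omega_R}w&\text{if $d$ is even},\\
\int_{\Omega_R}\ip{G\nabla\Phi_{\FF p}}{\nabla\Phi_{\FF p}}&\text{if $d$ is odd}.
\end{cases}
\]
This gives (i). For (ii), let $(\omega,\omega^\perp)$ be an orthonormal basis of the horizontal plane. Substitution in the Lam\'e system and in the boundary condition shows that
\begin{align*}
\gamma_\omega e_3&=\frac{e^{-y}}{2\mu}\big(i(1-2\nu-y)\,\omega+(2-2\nu+y)\,e_3\big),\\
\gamma_\omega\omega&=\frac{e^{-y}}{2\mu}\big((2-2\nu-y)\,\omega-i(1-2\nu+y)\,e_3\big),\qquad\gamma_\omega\omega^\perp=\frac{e^{-y}}\mu\,\omega^\perp.
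\end{align*}
For $k\in\{1,2\}$ we deduce, in $L^2(I,w_+dy)$,
\begin{align*}
\ip{\gamma_\omega e_3}{\gamma_\omega e_k}&=\frac{i\omega_kw_+}{2\mu^2}\int_0^{+\infty}\big((1-2\nu)(2-2\nu)+y^2\big)e^{-2y}\,dy\\
&=\frac{i\omega_kw_+(8\nu^2-12\nu+5)}{8\mu^2}.
\end{align*}
For $l\in\{1,2\}$, $\ip{\gamma_\omega e_l}{\gamma_\omega e_k}$ is even in $\omega$. Thus \eqref{F} gives \eqref{lamb}.

The polynomial $8\nu^2-12\nu+5$ has no real root. So if $p_3\neq0$, the constant value $\Xi$ of $N_1(y)\FF p$ for $y>1$ has a non-zero symmetric part, and $G_+\Xi\neq0$. If $c_R(p)=0$ for all $R$, then $G\nabla\Phi_{\FF p}=0$. By \eqref{long} and \eqref{Phi}, the constant $G_+\Xi$ then belongs to $L^{2,-a}(\{y>1\})$ for some $a<\frac32$, which is impossible. Since $c_R(p)$ increases with $R$, this proves (ii).
\end{proof}

\subsection{Contribution of the other frequencies}

\begin{proof}[Proof of Theorem \ref{th:full}]
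\stepp For (i), we write $\phi$ on $\R_+$ as the sum of a cut-off allowed in Theorem \ref{th:decay} and of finitely many terms $\f(\cdot/r)$. Here $\f\in C_0^\infty(]\frac12,2[)$, and $r\tau$ is not an eigenvalue of $\sqrt P$ for $\tau\in\operatorname{supp}\f$. For each of these terms we take $\Rc=\{r\}$ and $X=(1-\chi(|x|/2))\,x\cdot\nabla$. By \eqref{long2} we have \eqref{X}, and
\[
|\dot q(v)-2q(v)|+|\ip{(Xw)v}v|\lesssim\nr{\jb x^{-\frac{\rho_0}2}(v,\nabla v)}^2.
\]
The map $v\mapsto\jb x^{-\rho_0/2}(v,\nabla v)$ is compact on the range of $\1_{[0,4]}(\sqrt P/r)$. This follows from Rellich's theorem, applied to $v$ and $Pv$, and from \eqref{cacc}. Since $\1_{[\tau-\eta,\tau+\eta]}(\sqrt P/r)$ goes strongly to 0 with $\eta$, we get \eqref{pos} for small $\eta$. By Proposition \ref{prop:abstract} and \eqref{cacc}, these terms contribute $O(t^{-\infty})$.

\stepp We turn to (ii). We choose the cut-off $\phi$ of Theorem \ref{th:decay} such that $1-\phi=\sum_{r\in\Rc}\f(\cdot/r)$ on $\R_+$, where $\f\in C_0^\infty(]\frac12,2[)$ and $\Rc$ is the set of dyadic $r\geq r_1$ for some $r_1>0$. We take $X=x\cdot\nabla$. Then \eqref{X} holds. By \eqref{virial}, the left-hand side of \eqref{pos} is at least
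\[
\big((2-a_1)(\tau-\eta)^2-a_2\tau^2\big)\ip{wv}v.
\]
So Proposition \ref{prop:abstract} applies to every function in $C_0^\infty(]\frac12,2[)$, and gives a bound $O(t^{-N})$ for $t\geq1$, uniformly in $r\in\Rc$.

\stepp It remains to sum over $r$. Let $\chi_R=\chi(|x|/R)$. On $L^2(w\,dx)$ we consider the bounded operators
\[
\Tc_0=\chi_R,\qquad\Tc_1=\chi_RG^{\frac12}\nabla P^{-\frac12},
\]
the second with values in $L^2(\Gamma,\M)$. For $j,k\in\{0,1\}$, let $S_r=\Tc_j\f(\sqrt P/r)e^{\pm it\sqrt P}\Tc_k^*$. We apply \eqref{cacc} with $\kappa=\jb r$ on the left and, by duality, on the right. This gives $\nr{S_r}\lesssim t^{-N}$ for all $N$.

Let $r\geq r'$ in $\Rc$. Let $h,h'$ be unit vectors with spectral supports for $\sqrt P$ in $[r/2,2r]$ and $[r'/2,2r']$. With $v=P^{-1/2}h$ and $v'=P^{-1/2}h'$ we have
\begin{align*}
|\ip{\Tc_0h}{\Tc_0h'}|&\lesssim r^{-1}q(\chi_R^2h')^{\frac12}\lesssim r'/r,\\
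|\ip{\Tc_1h}{\Tc_1h'}|&=\big|q(\chi_R^2v,v')-\ip{G(v\otimes\nabla\chi_R^2)}{\nabla v'}\big|\\
&\lesssim\nr v\big(\nr{Pv'}+\nr{\nabla v'}\big)\lesssim r'/r.
\end{align*}
Hence $\nr{S_r^*S_{r'}}+\nr{S_rS_{r'}^*}\lesssim\min(t^{-4N},r'/r)\leq t^{-2N}(r'/r)^{1/2}$. By the Cotlar--Stein lemma,
\[
\big\|\Tc_j(1-\phi)(\sqrt P)e^{\pm it\sqrt P}\Tc_k^*\big\|\lesssim t^{-N}.
\]

\stepp Let $u_\infty=u-u_\phi$. Since the data vanish outside $\Omega_R$, we have $f_1=\Tc_0^*f_1$ and $\sqrt Pf_0=\Tc_1^*(G^{1/2}\nabla f_0)$. The last estimate gives
\[
\nr{\chi_R\partial_tu_\infty}+\nr{\chi_RG^{\frac12}\nabla u_\infty}\lesssim t^{-N}.
\]
The dyadic pieces of $\chi_Ru_\infty$ carry an additional factor $r^{-1}$, so $\nr{\chi_Ru_\infty}\lesssim t^{-N}$ by direct summation. The same bounds hold with $2R$ in place of $R$. By \eqref{korn} applied to $\chi_Ru_\infty$, we also get $\nr{\nabla u_\infty}_{\Omega_R}\lesssim t^{-N}$. Thus $u$ has the same asymptotics as $u_\phi$.
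\end{proof}

\end{document}
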